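\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Om}{\Omega}
\newcommand{\bd}{\partial\Omega}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\JJ}{\mathbb J}
\newcommand{\CE}{\mathcal E}
\newcommand{\CM}{\mathcal M}
\newcommand{\CI}{\mathcal I}
\newcommand{\CN}{\mathcal N}
\newcommand{\CU}{\mathcal U}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Absorption sublinear in the gradient]{Elliptic equations with absorption sublinear in the gradient: classification of positive solutions and non-uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

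\begin{abstract}
We classify the positive solutions of (E) $-\Delta u+u^p|\nabla u|^q=0$ ($0<q<1$, $p+q>1$) in a bounded $C^2$ domain, for subcritical and supercritical exponents. In this range the boundary trace does not determine the solution, and we identify the only obstruction: if the traces of $u$ and $v$ are ordered, then either $u\le v$, or $u$ is constant and larger than $v$ near a compact set of local minima of $v$. The trace is a bijection between the solutions that are nowhere locally constant and a class of Borel measures defined by linear potential theory. We give necessary and sufficient conditions for existence, for uniqueness and for removability. In particular, the uniqueness question of Marcus and Nguyen for measure data has a negative answer when $0<q<1$. In suitable smooth domains uniqueness fails even for a Dirac mass and for a strong isolated singularity.
\end{abstract}

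\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the positive solutions of
\begin{equation}\label{E}
-\Delta u+u^p|\nabla u|^q=0
\end{equation}
in a bounded $C^2$ domain $\Om\subset\mathbb R^N$, $N\ge2$, and with the boundary value problem
\begin{equation}\label{BVP}
\left\{\begin{aligned}-\Delta u+u^p|\nabla u|^q&=0&&\text{in }\Om,\\ u&=\mu&&\text{on }\bd,\end{aligned}\right.
\end{equation}
where $\mu$ is a positive measure, possibly unbounded.

For $q=0$ the theory is complete. Finite measures and isolated singularities were treated by Gmira and V\'eron \cite{GV}. In the subcritical case the positive solutions were classified by their boundary trace by Le Gall \cite{LG} and by Marcus and V\'eron \cite{MV1}. The supercritical case requires the finer traces of Dynkin and Kuznetsov \cite{DK} or of Marcus and V\'eron \cite{MV2}. That these traces determine the solution was proved by Mselati \cite{Ms} for $p=2$, by Dynkin \cite{Dy} for $p\le2$, and by Marcus \cite{Ma} in general.

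Absorption depending only on the gradient was studied by Nguyen and V\'eron \cite{NV}. Marcus and Nguyen \cite{MN} considered \eqref{E} for $0\le q\le2$. Under the subcriticality condition
\begin{equation}\label{sub}
N(p+q-1)<p+1
\end{equation}
they solved \eqref{BVP} for every finite positive measure and studied isolated boundary singularities. They left open the question of uniqueness for \eqref{BVP}. A uniqueness theorem for subcritical exponents with $q\ge1$ was later obtained by Gkikas and Nguyen \cite{GN}.

Throughout the paper we assume
\begin{equation}\label{range}
0<q<1,\qquad m:=p+q>1,
\end{equation}
and we put $m'=m/(m-1)$, $\beta=(2-q)/(m-1)$ and $H\circ u=u^p|\nabla u|^q$. Condition \eqref{sub} is not assumed unless it is mentioned.

The main difficulty in the range \eqref{range} is that the absorption is neither convex nor Lipschitz in the gradient, so that the comparison principle fails even for smooth functions. For equations without the factor $u^p$ this effect is known from the work of Barles, D\'iaz and D\'iaz \cite{BDD}. For singular boundary data it may occur at infinitely many scales near $\bd$, and it has to be separated from a possible loss of information at the boundary.

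We need some definitions. The first concerns the interior of the domain.

\begin{definition}
A \emph{plateau} of a positive function $u$ is a connected component of the open set of points near which $u$ is constant. A \emph{well} of $u$ is a nonempty compact set $Z\subset\Om$ which, for some open set $O\supset Z$, is exactly the set of points where $u$ attains its minimum over $O$.
\end{definition}

Let $\rho\in C^2(\overline\Om)$ be positive in $\Om$ and equal to $\dist(\cdot,\bd)$ near $\bd$. Put $\Sigma_t=\{x\in\Om:\dist(x,\bd)=t\}$, and let $\PP$ be the Poisson operator of $\Om$. All measures below are positive Borel measures on $\bd$.

\begin{definition}\label{deftr}
(i) $\CE$ is the set of finite measures $\mu$ such that $\PP[\mu]\in L^m(\Om;\rho^{1-q}dx)$. It carries the metric induced by this space.

(ii) For a continuous function $u\ge0$ in $\Om$ put
\[
\CM(u)=\Big\{\mu\in\CE:\ \lim_{t\to0}\int_{\Sigma_t}(\PP[\mu]-u)_+\,dS=0\Big\}.
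\]
The \emph{boundary trace} of a solution $u$ is given by $(\tr u)(E)=\sup\{\mu(E):\mu\in\CM(u)\}$.

(iii) A measure $\nu$, with values in $[0,\infty]$, is \emph{admissible} if the set $\CE_\nu=\{\mu\in\CE:\mu\le\nu\}$ is closed in $\CE$ and $\nu=\sup\CE_\nu$.

(iv) A solution is \emph{moderate} if it is dominated by a harmonic function.
\end{definition}

Our main result is the following comparison principle. It requires no assumption on the behavior of the solutions near $\bd$.

\medskip
\noindent{\bf Theorem A.} {\it Let $u$ and $v$ be positive solutions of \eqref{E} with $\tr u\le\tr v$. Then either $u\le v$ in $\Om$, or there is a well $Z$ of $v$, contained in a plateau of $u$, such that $u>v$ on $Z$.}
\medskip

Thus two solutions coincide if they have the same trace and agree on the wells of both. The next theorem gives the resulting classification. Denote by $\CU_\nu$ the set of positive solutions with trace $\nu$.

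\medskip
\noindent{\bf Theorem B.} {\it (i) $\CU_\nu\neq\emptyset$ if and only if $\nu$ is a nonzero admissible measure. In that case $\CU_\nu$ contains exactly one solution without plateaus. This solution, denoted by $u_\nu$, is the least element of $\CU_\nu$.

(ii) If $v\in\CU_\nu$ has no well, it is the greatest element of $\CU_\nu$. If $v$ has a well $Z$, on which $v=c_0$, then for every $c>c_0$ close enough to $c_0$ there is $u\in\CU_\nu$ with $u\ge v$ in $\Om$ and $u=c$ on $Z$. Consequently $\CU_\nu=\{u_\nu\}$ if $u_\nu$ has no well, and otherwise $\CU_\nu$ has the cardinality of the continuum.

(iii) Every positive solution is the limit of an increasing sequence of moderate solutions.}
\medskip

Next we make the trace explicit in the classical situations. Let $\mathrm{Cap}$ be the Bessel capacity $C_{(2-q)/m,\,m'}$ on $\bd$. For a finite measure $\mu$, the boundary condition in \eqref{BVP} means that $u\,dS|_{\Sigma_t}\to\mu$ weakly.

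\medskip
\noindent{\bf Theorem C.} {\it (i) A positive solution $u$ is moderate if and only if $\tr u$ is finite, and then $u$ solves \eqref{BVP} with $\mu=\tr u$. For a finite measure $\mu$, problem \eqref{BVP} has a solution if and only if $\mu$ vanishes on Borel sets of zero capacity $\mathrm{Cap}$.

(ii) Let $F\subset\bd$ be compact. A positive solution vanishes continuously on $\bd\setminus F$ if and only if its trace is carried by $F$. No such solution exists if and only if $\mathrm{Cap}(F)=0$.

(iii) If \eqref{sub} holds, $\nu$ is admissible if and only if there is a closed set $S$ such that $\nu$ is a Radon measure on $\bd\setminus S$ and $\nu(\{y\})=\infty$ for every $y\in S$.}
\medskip

The last theorem shows that non-uniqueness occurs for the simplest data.

\medskip
\noindent{\bf Theorem D.} {\it (i) For every $c\in(0,\infty]$ there is a continuum of positive solutions of \eqref{E} such that $u(x)\to c$ as $x\to\bd$.

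(ii) Assume \eqref{sub}, and let $y\in\bd$ and $k\in(0,\infty]$. One can remove from $\Om$ finitely many disjoint closed balls so that, in the remaining domain, there is a continuum of positive solutions with trace $k\delta_y$.}
\medskip

\noindent{\it Remark.} By Theorem D, three assertions in the arXiv version of \cite{MN} do not hold for $0<q<1$: the non-existence of large solutions, and the uniqueness statements in \cite[Theorems C and E]{MN}. The comparison principle used there requires differentiability with respect to the gradient. By Theorem B, the two uniqueness statements are correct in the class of solutions without plateaus, and the restriction $p\ge1$ in \cite[Theorem E]{MN} is then unnecessary.
\medskip

The proof of Theorem A has three steps. We first show that $\lambda=\sup u/v$ is finite. We then show that, if $\lambda>1$, the ratio $u/v$ can approach $\lambda$ only where $u$ has the maximal size $\rho^{-\beta}$. In that region the ratio can be penalized by a function of $v$ alone. This penalization commutes with translations, which allows us to locate a plateau and a well.

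Several ideas come from earlier work. The use of translations is due to Barles and Busca \cite{BB}. Solutions without plateaus are closely related to the viscosity solutions of $|\nabla u|^{-q}\Delta u=u^p$ in the sense of Birindelli and Demengel \cite{BD}. Definition \ref{deftr} is modeled on \cite{DK,MV2}. As in \cite{Ma,AM}, we regard $u$ as a solution of a Schr\"odinger equation and obtain moderate solutions from its representing measure. Our estimate of that measure follows the pattern of \cite{CFMS}.

Section 2 contains interior results and a priori estimates. In Section 3 we construct the least solutions. Section 4 bounds an arbitrary solution in terms of its trace. Theorem A is proved in Section 5, Theorems B and C in Section 6, and Theorem D in Section 7.

\section{Preliminaries}

Solutions are nonnegative functions of class $C^2$. Sub- and supersolutions are nonnegative, locally Lipschitz, and satisfy the corresponding inequality in the sense of distributions. By Kato's inequality, the maximum of two $C^2$ subsolutions is a subsolution, and the minimum of two $C^2$ supersolutions is a supersolution.

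Fix $\delta_0>0$ so small that normal coordinates are valid, and $\rho$ is the distance function, up to distance $2\delta_0$ from $\bd$. For $0\le t\le\delta_0$ put
\[
\Om_t=\{x\in\Om:\dist(x,\bd)<t\},\qquad D_t=\{x\in\Om:\dist(x,\bd)>t\}.
\]
The letter $D$ stands for one of the domains $D_t$, including $D_0=\Om$, and $\rho_D=\dist(\cdot,\partial D)$. For $\xi\in\partial D$, we write $\xi_s$ for the point at distance $s$ from $\xi$ on the inner normal. The domains $D_t$ are uniformly $C^2$, so the usual two-sided estimates of their Green and Poisson kernels are uniform in $t$.

Let $\GG$ be the Green operator of $\Om$. A \emph{potential} is a nonnegative superharmonic function whose greatest harmonic minorant is zero. We use the following classical facts; see for instance \cite{MVbook} for the first two.
\begin{itemize}
\item[(L1)] If $w$ is a potential, then $\int_{\Sigma_t}w\,dS\to0$. If $z$ is subharmonic and $\int_{\Sigma_t}z_+\,dS\to0$, then $z\le0$.
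\item[(L2)] A nonnegative subharmonic function has a harmonic majorant if and only if its integrals over $\Sigma_t$ are bounded. It is then equal to $\PP[\mu]$ minus a potential, and $\mu$ is its weak limit on $\Sigma_t$.
\item[(L3)] If $\mu$ and $\tau$ are mutually singular, $\min(\PP[\mu],\PP[\tau])$ is a potential.
\item[(L4)] Let $W\ge0$ be locally H\"older continuous, $L_W=-\Delta+W$, and let $\GG_W\le\GG$ be its Green operator. If $w\ge0$ and $L_Ww\ge0$, then $w=h_w+\GG_W[L_Ww]$, where $h_w$ is the greatest $L_W$-harmonic minorant of $w$. We call $w$ an $L_W$-potential if $h_w=0$. If $L_Wz\le f$, $\GG_W[|f|]<\infty$ and $z$ is dominated by an $L_W$-potential, then $z\le\GG_W[f]$.
\end{itemize}

The next lemma replaces the comparison principle in the interior.

\begin{lemma}\label{touch}
Let $f,g\in C^2(O)$, and suppose that the set $Z$ of maximum points of $f-g$ in the open set $O$ is nonempty and compact. Assume that, for all $x$ near $Z$ and all $x'$ near $x$,
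\begin{equation}\label{strict}
\nabla f(x')=\nabla g(x)\ne0\quad\Longrightarrow\quad\Delta f(x')>\Delta g(x).
\end{equation}
Then every point of $Z$ is a local maximum of $f$ and a local minimum of $g$.
\end{lemma}

\begin{proof}
Let $O'\Subset O$ be a small neighborhood of $Z$ and put
\[
M(e)=\max_{x\in\overline{O'}}\big(f(x+e)-g(x)\big).
\]
For small $e\in\mathbb R^N$ the maximum is attained at a point $x_e\in O'$. By \eqref{strict}, $\nabla f(x_e+e)=0$. Hence $M(e')\ge M(e)-C|e-e'|^2$ for all small $e,e'$, and so $M$ is constant near $0$. For $x\in Z$, both $f(x+e)-g(x)$ and $f(x)-g(x-e)$ are therefore at most $M(0)=f(x)-g(x)$.
\end{proof}

\begin{corollary}\label{comp}
Let $u$ be a $C^2$ subsolution and $v$ a $C^2$ supersolution in a bounded open set $O$, with $\limsup(u-v)\le0$ at $\partial O$. If $\sup(u-v)>0$, then every maximum point of $u-v$ lies in a plateau of $u$ and is a local minimum of $v$.
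\end{corollary}

\begin{proof}
Condition \eqref{strict} holds for $f=u$, $g=v$, because $u(x')^p>v(x)^p$. A subharmonic function is constant near a local maximum.
\end{proof}

Since $q<1$, every solution satisfies, for any $r>0$,
\begin{equation}\label{lin}
0\le\Delta u\le r^{2-q}u^{m-1}\big(r^{-2}u+r^{-1}|\nabla u|\big).
\end{equation}
So it solves a linear equation whose coefficients are bounded where $u$ is bounded. In particular a solution is positive or identically zero, and locally bounded families of solutions are precompact in $C^2_{loc}$. We put
\[
a_u=\rho^{2-q}u^{m-1},\qquad\alpha=\frac{2-q}{1-q},
\]
and note that $(\alpha-1)q=\alpha-2>0$.

\begin{proposition}\label{apriori}
Let $u$ be a positive solution in $D$.

(i) If $u$ has no plateau, then $u\le C\rho_D^{-\beta}$ with $C=C(N,p,q)$.

(ii) In any case, $\rho_D^{2-q}u^{m-1}$ is bounded.

(iii) If $\rho_D^{2-q}u^{m-1}\le A$, then $u$ satisfies Harnack's inequality in the balls $B_{\rho_D(x)/2}(x)$, and $\rho_D|\nabla u|\le Cu$. The constants depend only on $N$ and $A$.
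\end{proposition}

\begin{proof}
Let $B_R(x_0)\Subset D$ and $\Phi(x)=BR^{-\beta}(1-|x-x_0|^\alpha/R^\alpha)^{-\beta}$. Since $(\alpha-1)q=\alpha-2$ and $\beta m+q=\beta+2$, we have $\Delta\Phi\le CB^{1-m}H\circ\Phi$. Thus $\Phi$ is a supersolution for $B=B(N,p,q)$ large. Corollary \ref{comp} gives (i).

The only local minimum of $\Phi$ is $x_0$, so the same corollary gives $u\le\Phi+u(x_0)$ for every solution. Hence $u(\xi_{s/2})\le u(\xi_s)+Cs^{-\beta}$ for $\xi\in\partial D$ and $s\le\delta_0$, and (ii) follows by iteration. Assertion (iii) follows from \eqref{lin} with $r=\rho_D(x)$ and linear theory.
\end{proof}

For a solution in $\Om$ with $a_u\le A$ we thus have
\begin{equation}\label{K}
\Delta u\le Ku^m\rho^{-q},\qquad K=K(A).
\end{equation}
We fix constants $A_0$, $K_0$ that serve for all solutions without plateaus, and always take $A\ge A_0$, $K\ge K_0$. It is convenient to count the zero solution among the solutions without plateaus.

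\begin{lemma}\label{exist}
(i) Let $\underline u\le\overline u$ be a sub- and a supersolution, Lipschitz on $\overline D$, and let $g$ be Lipschitz with $\underline u\le g\le\overline u$. There is a solution $u\in C(\overline D)$ with $\underline u\le u\le\overline u$ in $D$ and $u=g$ on $\partial D$. Consequently there is a solution between any ordered pair of a sub- and a supersolution in $\Om$.

(ii) A positive locally uniform limit of $C^2$ subsolutions without plateaus has no plateau.

(iii) For every Lipschitz $g\ge0$ there is a solution $u\in C(\overline D)$ without plateaus such that $u=g$ on $\partial D$.
\end{lemma}

\begin{proof}
(i) Put $Tu=\max(\underline u,\min(u,\overline u))$. As $q<1$, Schauder's theorem in $H^1(D)$ gives a solution of $\Delta u=H\circ Tu$ with $u=g$ on $\partial D$. Testing with $(u-\overline u)_+$ and $(\underline u-u)_+$ shows that $Tu=u$. Since $|\Delta u|\le C(1+|\nabla u|)$, linear theory gives $u\in C^2(D)$ and a H\"older estimate on $\overline D$. For the last assertion, solve in $D_t$ and let $t\to0$.

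(ii) Suppose that $u_n\to c>0$ uniformly on $\overline{B_R(x_0)}$. For small $\ve>0$ the function $w=c+\ve(|x-x_0|^\alpha-R^\alpha/2)$ is a supersolution in this ball. For large $n$ we have $u_n<w$ on the sphere, so $u_n(x_0)\le w(x_0)<c$ by Corollary \ref{comp}. This is a contradiction.

(iii) The proof of (i), with $\underline u=0$ and $\overline u=\max g$, gives solutions $u_\ve$ of $\Delta u=u^p(|\nabla u|^q+\ve)$ with boundary values $g$. They are subsolutions of \eqref{E} and have no plateau where they are positive. A subsequence converges uniformly on $\overline D$ as $\ve\to0$, and (ii) applies.
\end{proof}

We also need a form of Carleson's estimate.

\begin{lemma}\label{carl}
Let $\xi\in\partial D$ and $r\le\delta_0/2$. Let $w\ge0$ be continuous and subharmonic in $D\cap B_{2r}(\xi)$, and vanish continuously on $\partial D\cap B_{2r}(\xi)$.

(i) If $w\le M(r/\rho_D)^b$ in $D\cap B_{3r/2}(\xi)$ for some $b>0$, then $w\le C_bM\rho_D/r$ in $D\cap B_r(\xi)$.

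(ii) If $\Delta w=Ww$ with $0\le W\le\Lambda\rho_D^{-2}$, then
\[
w+\rho_D|\nabla w|\le C_\Lambda\,w(\xi_r)\,\rho_D/r\quad\text{in }D\cap B_r(\xi).
\]
\end{lemma}

\begin{proof}
The extension of $w$ by zero is subharmonic in $B_{2r}(\xi)$. The local maximum principle \cite[Theorem 9.20]{GT}, with exponent $1/(2b)$, gives $w\le CM$ in $B_{5r/4}(\xi)$. A barrier on an exterior ball then gives (i). In case (ii), Harnack chains give the hypothesis of (i) with $M=Cw(\xi_r)$. The bound on $\nabla w$ follows from interior estimates.
\end{proof}

\section{Boundary trace and least solutions}

For $\mu\in\CE$ put
\[
\JJ[\mu]=\GG\big[\PP[\mu]^m\rho^{-q}\big].
\]
For a finite measure, this potential is finite exactly when $\mu\in\CE$. We call a nonempty set $\CI\subset\CE$ an \emph{ideal} if it is closed, is stable under the maximum $\mu\vee\tau$, and contains every measure smaller than one of its elements. If $\nu$ is admissible, $\CE_\nu$ is an ideal.

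\begin{lemma}\label{Mlem}
Let $u\ge0$ be a $C^2$ function satisfying \eqref{K}, and let $\mu\in\CE$. Then $\mu\in\CM(u)$ if and only if
\begin{equation}\label{low}
u\ge\PP[\mu]-K\JJ[\mu].
\end{equation}
Moreover $\CM(u)$ is an ideal.
\end{lemma}

\begin{proof}
By Kato's inequality and \eqref{K}, $(\PP[\mu]-u)_+-K\JJ[\mu]$ is subharmonic. The equivalence follows from (L1). Inequality \eqref{low} is preserved under convergence in $\CE$, so $\CM(u)$ is closed. It is stable under maxima by (L3), because
\[
\PP[\mu\vee\tau]-\max(\PP[\mu],\PP[\tau])=\min\big(\PP[(\mu-\tau)_+],\PP[(\tau-\mu)_+]\big).
\]
The remaining property is obvious.
\end{proof}

Let $P(x,y)$ be the Poisson kernel. For $f\in L^{m'}(\Om;\rho^{1-q}dx)$ put
\[
\psi_f(y)=\int_\Om P(x,y)f(x)\rho^{1-q}dx,\qquad y\in\bd.
\]
By H\"older's inequality, $\psi_{|f|}\in L^1(\mu)$ for every $\mu\in\CE$. If $f$ is not nonnegative, we set $\psi_f=0$ where $\psi_{|f|}=\infty$.

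\begin{lemma}\label{HB}
Let $\CI$ be an ideal and $\nu=\sup\CI$. For every $\mu\in\CE\setminus\CI$ there is $f\in L^{m'}(\Om;\rho^{1-q}dx)$ such that
\begin{equation}\label{sep}
\int(\psi_f)_+\,d\nu<\int(\psi_f)_+\,d\mu.
\end{equation}
In particular $\CI=\CE_\nu$, and $\nu$ is an admissible measure.
\end{lemma}

\begin{proof}
As $\CI$ is directed, $\nu$ is a measure, and $\int g\,d\nu=\sup_{\tau\in\CI}\int g\,d\tau$ for Borel $g\ge0$. The set $\PP[\CI]$ is convex and closed in $L^m(\Om;\rho^{1-q}dx)$. The Hahn--Banach theorem gives $f$ with $\sup_{\tau\in\CI}\int\psi_f\,d\tau<\int\psi_f\,d\mu$. Restricting $\tau$ to $\{\psi_f>0\}$ we obtain \eqref{sep}.
\end{proof}

Hence the trace of a solution is admissible, and
\begin{equation}\label{order}
\tr u\le\tr v\iff\CM(u)\subset\CM(v).
\end{equation}

\begin{proposition}\label{least}
For every $\mu\in\CE$ there is a solution $u_\mu$ without plateaus such that
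\[
\PP[\mu]-K_0\JJ[\mu]\le u_\mu\le\PP[\mu].
\]
If $w$ is a $C^2$ supersolution which satisfies \eqref{K} for some $K$, and $\mu\in\CM(w)$, then $u_\mu\le w$.
\end{proposition}

\begin{proof}
Put $h=\PP[\mu]$ and $z_K=(h-K\JJ[\mu])_+$ for $K\ge K_0$. Let $u_t$ be a solution without plateaus in $D=D_t$, equal to $z_K$ on $\Sigma_t$. Then $u_t\le h$. By Proposition \ref{apriori}, $\Delta u_t\le Ch^m\rho_D^{-q}$. Since $h-K\JJ[\mu]$ is subharmonic,
\[
u_t\ge h-K\JJ[\mu]-C\,\GG^D[h^m\rho_D^{-q}].
\]
For fixed $x$, and $z$ near $\bd$, we have $G^D(x,z)\rho_D(z)^{-q}\le C_x\rho(z)^{1-q}$. By dominated convergence, a subsequence of $u_t$ converges as $t\to0$ to a solution $u^K$ with $h-C\JJ[\mu]\le u^K\le h$. It has no plateau by Lemma \ref{exist}. By Corollary \ref{comp}, it lies below every $C^2$ supersolution that dominates $z_K$.

Put $u_\mu=u^{K_0}$. Each $u^K$ satisfies \eqref{K} with the constant $K_0$, so $u^K\ge z_{K_0}$ by Lemma \ref{Mlem}. Hence $u^K\ge u_\mu$. If $w$ is as in the statement, then $w\ge z_K$, and so $w\ge u^K\ge u_\mu$.
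\end{proof}

The map $\mu\mapsto u_\mu$ is increasing, and $\CM(u_\mu)=\CE_\mu$. If $\CI\subset\CE$ is stable under maxima, put
\[
u_\CI=\sup\{u_\mu:\mu\in\CI\}.
\]
There is an increasing sequence $\mu_j\in\CI$ with $u_{\mu_j}\uparrow u_\CI$. By Proposition \ref{apriori} and Lemma \ref{exist}, $u_\CI$ is a solution without plateaus, and $\CI\subset\CM(u_\CI)$. We use two special cases.

For a solution $u$ we put $u^*=u_{\CM(u)}$. Then $u^*\le u$ and $\CM(u^*)=\CM(u)$.

For a Borel set $E\subset\bd$ we let $U_E$ be the supremum of $u_\mu$ over all $\mu\in\CE$ carried by $E$. Lemma \ref{carl}(i), applied to each $u_\mu$, shows that
\begin{equation}\label{vanish}
U_F\text{ vanishes continuously on }\bd\setminus F\text{ if }F\text{ is compact.}
\end{equation}

\section{Estimates of a solution in terms of its trace}

In this section $u$ is a positive solution with $a:=a_u\le A$, and $V=(H\circ u)/u$. Constants depend only on $N,p,q,\Om$ and $A$. Put $\vartheta=2/(2-q)>1$, so that $a^\vartheta=\rho^2u^{2/\beta}$. By Proposition \ref{apriori} we can fix $\Lambda\ge 1+2KA$ such that
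\begin{equation}\label{Lam}
\Delta(a^\vartheta u)\le(\Lambda-1)\,u^{1+2/\beta}.
\end{equation}

\subsection{Local estimates}
The first lemma says that, unless $u$ behaves near $x$ like a multiple of $\rho$, a fixed part of $u$ comes from the nearby boundary.

\begin{lemma}\label{source}
There are $M>1$ and $\delta>0$ with the following property. Let $x\in\Om_\delta$ satisfy $\rho\,\nabla\rho\cdot\nabla u\le\frac34u$ at $x$, and let $y$ be its projection on $\bd$. Then there are $R\in[\rho(x),M\rho(x)]$ and $x'\in\Om\cap B_{R/2}(y)$, with $\rho(x')\ge R/M$, such that
\begin{equation}\label{half}
w(x')\le\tfrac12u(x')
\end{equation}
whenever $0\le t\le\rho(x')/2$, $0\le W\le\Lambda\rho^{-2}$, and
\[
\Delta w=Ww,\quad0\le w\le u\quad\text{in }D_t\cap B_{3R}(y),\qquad w=0\quad\text{on }\partial D_t\cap B_{3R}(y).
\]
\end{lemma}

\begin{proof}
Lemma \ref{carl}(ii) and Harnack's inequality give $w(x')\le C_0u(y_R)\rho(x')/R$, with $C_0$ independent of $M$. It therefore suffices to find $R$ and $x'$ such that
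\[
2C_0\,u(y_R)/R\le u(x')/\rho(x').
\]
Suppose that this is impossible for $M=n$, $\delta=n^{-2}$, a solution $u_n$ and a point $x_n$. Move the projection of $x_n$ to the origin, rotate and dilate so that $x_n$ becomes $e_N$, and divide by $u_n(x_n)$. By Proposition \ref{apriori}, a subsequence converges in $C^1_{loc}(\mathbb R^N_+)$ to a positive function $U$. With $a_\infty=\lim a_{u_n}(x_n)$, it satisfies
\[
\Delta U=a_\infty H\circ U,\quad a_\infty z_N^{2-q}U^{m-1}\le A,\quad U(e_N)=1,\quad\partial_NU(e_N)\le\tfrac34,
\]
and
\[
U(z)/z_N\le2C_0\,U(Re_N)/R\qquad\text{for }R\ge1,\ |z|<R/2.
\]
Taking $z=e_N$ shows that $U(Re_N)\to\infty$, so $a_\infty=0$. Thus $U$ is a positive harmonic function vanishing on $\partial\mathbb R^N_+$. Hence $U=z_N$, which contradicts $\partial_NU(e_N)\le\frac34$.
\end{proof}

We decrease $\delta$ so that $20M\delta<\delta_0$ and $4\delta|\Delta\rho|<1$, and put
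\[
\CN(u)=\{x\in\Om_\delta:\ \rho\,\nabla\rho\cdot\nabla u>\tfrac34u\}.
\]
On this set a maximum principle holds with no condition on $\bd$.

\begin{lemma}\label{Zlem}
Let $O\subset\CN(u)$ be open. Suppose that $z\in C^2(\Om)$ satisfies $0<z\le u$ and $\Delta z\ge Vz$ in $O$, and $z=0$ on $\Om\cap\partial O$. Then $O=\emptyset$.
\end{lemma}

\begin{proof}
In $\CN(u)$ the function $\Psi=u\rho^{-1/4}$ satisfies
\[
\Delta\Psi-V\Psi=\rho^{-2}\Psi\Big(\frac5{16}-\frac{\rho\,\nabla\rho\cdot\nabla u}{2u}-\frac{\rho\Delta\rho}4\Big)<0.
\]
So $z-\ve\Psi$ has no positive maximum in $O$. It is negative near $\bd$ and on $\Om\cap\partial O$. Hence $z\le\ve\Psi$ in $O$ for every $\ve>0$.
\end{proof}

Let $y,R,x'$ be as in Lemma \ref{source}, and let $D=D_t$ with $0\le t\le\rho(x')/2$. Put
\[
r=\rho(x')/20,\qquad T=\{\xi_s:\ \xi\in\partial D\cap B_{6R}(y),\ 0<s<r\}.
\]
Let $G$ and $\gamma\le G$ be the Green functions of $-\Delta$ and $L_W$ in $D$ with pole $x'$, where $0\le W\le\Lambda\rho^{-2}$. Then $r\approx R$, and
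\begin{equation}\label{green}
G\approx R^{1-N}\rho_D\ \text{ in }\overline T,\qquad|\partial_{\bf n}G|\approx R^{1-N}\ \text{ on }\partial D\cap B_{7R}(y).
\end{equation}
The following Hardy inequality is a converse of \eqref{K} in the mean.

\begin{lemma}\label{hardy}
If $\Gamma=\gamma$ or $\Gamma=\gamma^mG^{1-m}$, then
\[
\int_T\Gamma u^m\rho_D^{-q}\,dx\le C\int_T\Gamma\,(H\circ u)\,dx+Ca(x')u(x').
\]
\end{lemma}

\begin{proof}
By Lemma \ref{carl}(ii) and \eqref{green}, $\Gamma(\xi_s)\le C\Gamma(\xi_\sigma)$ for $s\le\sigma\le r$. Multiply the inequality
\[
u(\xi_s)^m\le u(\xi_r)^m+m\int_s^r(u^{m-1}|\nabla u|)(\xi_\sigma)\,d\sigma
\]
by $\Gamma(\xi_s)s^{-q}$ and integrate. This gives
\[
\int_0^r(\Gamma u^m)(\xi_s)\frac{ds}{s^q}\le Cr^{1-q}(\Gamma u^m)(\xi_r)+C\int_0^r\sigma^{1-q}(\Gamma u^{m-1}|\nabla u|)(\xi_\sigma)\,d\sigma.
\]
Here $\sigma^{1-q}u^{m-1}|\nabla u|=(\sigma|\nabla u|/u)^{1-q}H\circ u\le CH\circ u$. Also $\Gamma(\xi_r)\le CR^{2-N}$ and $u(\xi_r)\le Cu(x')$. It remains to integrate in $\xi$.
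\end{proof}

\subsection{Construction of measures below the trace}

\begin{proposition}\label{meas}
For every $x\in\Om\setminus\CN(u)$ there is $\mu\in\CM(u)$ such that
\begin{equation}\label{measest}
u(x)\le C\,\PP[\mu](x),\qquad K\JJ[\mu](x)\le\tfrac12\PP[\mu](x).
\end{equation}
\end{proposition}

\begin{proof}
If $x\in\Om_\delta$, we apply Lemma \ref{source} at $x$. Otherwise we apply it at a point of $\Sigma_{\delta/2}$ where the subharmonic function $u$ attains its maximum over $\overline{D_{\delta/2}}$; there $\nabla\rho\cdot\nabla u\le0$. In both cases $x$ is joined to $x'$ by a Harnack chain of bounded length.

We use the notation above with $t>0$ and $W=V$. Then $u$ and $V$ are continuous on $\overline D$. The quotient $\phi=\gamma/G\le1$ extends continuously to $\partial D$, where $|\partial_{\bf n}\gamma|=\phi|\partial_{\bf n}G|$. Let $\chi$ be a cut-off function, equal to $1$ in $B_{3R}(y)$ and supported in $B_{4R}(y)$. Let $h_t$ be the harmonic function in $D$ with boundary values $\chi\phi u$. Then
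\[
h_t(x')=\int_{\partial D}\chi u|\partial_{\bf n}\gamma|\,dS=u(x')-w(x'),
\]
where $L_Vw=0$ in $D$ and $w=(1-\chi)u$ on $\partial D$. By \eqref{half},
\begin{equation}\label{hx}
\tfrac12u(x')\le h_t(x')\le u(x').
\end{equation}

\noindent{\it Step 1: For $\xi\in\partial D\cap B_{6R}(y)$ and $s\le r$,}
\begin{equation}\label{mass}
\int_{\partial D\cap B_s(\xi)}\phi u\,dS\le Cs^{N-1}(\phi u)(\xi_s).
\end{equation}
Let now $w$ solve $L_Vw=0$ in $D$, with continuous boundary values between $0$ and $u$, equal to $u$ in $B_s(\xi)$ and to $0$ outside $B_{2s}(\xi)$. Let $\eta$ be a cut-off function, equal to $0$ in $B_{3s}(\xi)$ and to $1$ outside $B_{4s}(\xi)$. Since $\eta w=0$ on $\partial D$,
\[
\int_{\partial D\cap B_s(\xi)}u|\partial_{\bf n}\gamma|\,dS\le w(x')=-\int_D\gamma\,(w\Delta\eta+2\nabla w\cdot\nabla\eta)\,dx.
\]
We have $0\le w\le u$. Lemma \ref{carl}(ii), interior estimates and Harnack's inequality give
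\[
w+s|\nabla w|\le Cu(\xi_s),\qquad\gamma\le C\gamma(\xi_s)\qquad\text{in }D\cap B_{4s}(\xi)\setminus B_{3s}(\xi).
\]
Thus $w(x')\le Cs^{N-2}(\gamma u)(\xi_s)$, and \eqref{mass} follows from \eqref{green}.

\medskip
\noindent{\it Step 2: We have}
\begin{equation}\label{en1}
\int_TG\,(\phi u)^m\rho_D^{-q}\,dx\le Cu(x').
\end{equation}
The function $\Gamma=G\phi^m=\gamma^mG^{1-m}$ is a convex function of $(\gamma,G)$. Hence $\Delta\Gamma\ge mV\Gamma$ away from $x'$, that is,
\[
u\Delta\Gamma-\Gamma\Delta u\ge(m-1)\Gamma\,H\circ u.
\]
Integrate over $D\setminus B_r(x')$. The function $\Gamma$ is $C^1$ up to $\partial D$, where $\Gamma=0$ and its outer normal derivative is nonpositive. On $\partial B_r(x')$ we have $\Gamma+R|\nabla\Gamma|\le CR^{2-N}$ and $u+R|\nabla u|\le Cu(x')$. Therefore $\int_T\Gamma\,(H\circ u)\,dx\le Cu(x')$, and Lemma \ref{hardy} gives \eqref{en1}.

\medskip
\noindent{\it Step 3: The function $w_t=\GG^D[h_t^m\rho^{-q}]$ satisfies}
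\begin{equation}\label{en2}
w_t(x')\le Cu(x').
\end{equation}
By \eqref{green} and \eqref{hx}, $\int_{\partial D}\chi\phi u\,dS\le CR^{N-1}u(x')$. The Poisson kernel at $(\xi_s,\xi')$ is at most $Cs(s+|\xi-\xi'|)^{-N}$. A dyadic decomposition and \eqref{mass} give, for $\xi_s\in T$,
\[
h_t(\xi_s)\le Cu(x')+C\sum_{j\ge0,\ 2^js<r}2^{-j}(\phi u)(\xi_{2^js}).
\]
The substitution $s\mapsto2^js$ does not increase norms in $L^m(s^{1-q}ds)$. By Minkowski's inequality, \eqref{green} and \eqref{en1},
\[
\int_TGh_t^m\rho_D^{-q}\,dx\le CR^{2-q}u(x')^m+Cu(x').
\]
For $z\in D\setminus T$ we have $h_t(z)\le Cu(x')(1+|z-y|/R)^{1-N}$. The upper bounds for the Green function give
\[
\int_{D\cap B_{2^jR}(y)}G\rho_D^{-q}\,dx\le C2^{j(1-q)}R^{2-q}\qquad(j\ge0).
\]
Since $(N-1)m>1-q$, the integral over $D\setminus T$ is at most $CR^{2-q}u(x')^m$. Finally $R^{2-q}u(x')^{m-1}\le C$ and $\rho_D\le C\rho$. This proves \eqref{en2}.

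\medskip
\noindent{\it Step 4: Passage to the limit.} Let $0<\theta<1$. As $h_t\le u$ on $\partial D$, \eqref{K} and the maximum principle give $u\ge\theta h_t-K\theta^mw_t$ in $D$. Along a sequence $t\to0$ we have $h_t\to h=\PP[\pi]$ and $w_t\to w\ge0$ locally uniformly, with $-\Delta w=h^m\rho^{-q}$. Therefore $\pi\in\CE$ and $w=\JJ[\pi]+\PP[\tau]$ for some finite measure $\tau$.

Let $\mu$ and $\mu^-$ be the positive and negative parts of $\theta\pi-K\theta^m\tau$. Then $\mu\le\theta\pi$ and
\[
(\PP[\mu]-u)_+\le\min(\PP[\mu],\PP[\mu^-])+K\theta^m\JJ[\pi].
\]
By (L3) and (L1), $\mu\in\CM(u)$. By \eqref{hx}, \eqref{en2} and Harnack's inequality (in its inhomogeneous form for $w$), $h(x)\ge cu(x)$ and $w(x)\le Cu(x)$. We can thus fix the constant $\theta$ so that $K\theta^mw(x)\le\frac14\theta h(x)$. Then
\[
\PP[\mu](x)\ge\tfrac34\theta h(x),\qquad K\JJ[\mu](x)\le\tfrac14\theta h(x),
\]
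which gives \eqref{measest}.
\end{proof}

\begin{theorem}\label{dom}
Let $v_1,v_2,v_3$ be solutions without plateaus. Suppose that every $\mu\in\CM(u)$ is a sum $\mu_1+\mu_2+\mu_3$ with $\mu_i\in\CM(v_i)$. Then $u\le C(v_1+v_2+v_3)$. In particular
\begin{equation}\label{ustar}
u\le Cu^*.
\end{equation}
\end{theorem}

\begin{proof}
Let $v=v_1+v_2+v_3$ and $x\notin\CN(u)$, and take $\mu$ from Proposition \ref{meas}. As $\sum\JJ[\mu_i]\le\JJ[\mu]$, \eqref{low} gives $v(x)\ge\frac12\PP[\mu](x)\ge cu(x)$. Hence, for large $C$, the set $O=\{u>Cv\}$ is contained in $\CN(u)$. In $O$ we have $V\ge(3/4)^qu^{m-1}\rho^{-q}$, and so, for large $C$,
\[
\Delta v_i\le K_0C^{1-m}u^{m-1}\rho^{-q}v_i\le Vv_i.
\]
Lemma \ref{Zlem}, applied to $z=u-Cv$, shows that $O=\emptyset$.
\end{proof}

The constant in \eqref{ustar} can be removed at the cost of a Schr\"odinger potential. Let $W$ be locally H\"older continuous with
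\begin{equation}\label{W}
W\ge2Ku^{m-1}\rho^{-q}.
\end{equation}
Then $L_Wu\ge\frac12Wu\ge H\circ u$, and hence
\begin{equation}\label{GWu}
\GG_W[Wu]\le2u.
\end{equation}
Every solution $v\le u$ without plateaus satisfies $0\le L_Wv\le Wu$. We use the notation $h_u$, $h_v$ of (L4).

\begin{lemma}\label{reg}
Assume \eqref{W}.

(i) If $v_j\uparrow v\le u$ are solutions without plateaus, then $h_{v_j}\uparrow h_v$.

(ii) $h_u\le u^*$. Thus $u-u^*$ is dominated by an $L_W$-potential.
\end{lemma}

\begin{proof}
(i) By \eqref{GWu} and dominated convergence, $\GG_W[L_Wv_j]\to\GG_W[L_Wv]$.

(ii) Write $v=u^*=\lim v_j$ with $v_j=u_{\mu_j}$. By \eqref{ustar}, $h_u\le Ch_v$. The function
\[
z_j=\big(h_u-C(h_v-h_{v_j})\big)_+
\]
satisfies $L_Wz_j\le0$, $z_j\le u$ and $z_j\le Ch_{v_j}\le C\PP[\mu_j]$. By (L2), $z_j$ equals $\PP[\tau_j]$ minus a potential, with $\tau_j\le C\mu_j$. Hence $\tau_j\in\CM(u)=\CM(v)$. The function $(z_j-v)_+$ is subharmonic and at most $(\PP[\tau_j]-v)_+$, so it vanishes by (L1). By (i), $z_j\to h_u$.
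\end{proof}

\section{The comparison principle}

\noindent{\bf Proof of Theorem A.} By \eqref{order}, $u^*\le v$. By \eqref{ustar}, $\lambda:=\sup u/v$ is finite. Assume $\lambda>1$, and put
\[
\ell=v/u\ge1/\lambda,\qquad w=\lambda v-u\ge0.
\]
We keep the notation of Section 4 for $u$. Constants may now depend on $u$ and $v$.

If $v(x)\le u(x)$, then $|\Delta w|\le Ca(x)u(x)\rho(x)^{-2}$ along any Harnack chain of bounded length starting at $x$. By the inhomogeneous Harnack inequality and the interior gradient estimate,
\begin{equation}\label{wharn}
w+\rho|\nabla w|\le C\big(w(x)+a(x)u(x)\big)\quad\text{along such a chain.}
\end{equation}

\medskip
\noindent{\it Step 1: There is $\eta_0>0$ such that $w(x)\ge\eta_0u(x)$ whenever $a(x)\le\eta_0$ and $x\notin\CN(u)$.}

For a parameter $\kappa\ge\max(1,2K)$ put
\[
W=\rho^{-2}\min(\kappa a,\Lambda).
\]
Then \eqref{W} holds. The constants in the following estimates do not depend on $\kappa$.

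By \eqref{Lam},
\[
L_W(a^\vartheta u)\ge u^{1+2/\beta}-\Lambda u^{1+2/\beta}\,{\bf 1}_{\{\kappa a<\Lambda\}}.
\]
Where $\kappa a<\Lambda$ we have $u^{1+2/\beta}=a^\vartheta\rho^{-2}u\le C\kappa^{-\vartheta}Wu$. In view of \eqref{GWu},
\begin{equation}\label{err}
\GG_W[u^{1+2/\beta}]\le(a^\vartheta+C\kappa^{-\vartheta})\,u.
\end{equation}

Let $F(s)=(1-s)_+^2$, $F_0=F(1/\lambda)$ and $Y=uF(\ell)$. Then $Y\in C^{1,1}_{loc}$ and, almost everywhere,
\[
\Delta Y=F(\ell)\Delta u+F'(\ell)(\Delta v-\ell\Delta u)+uF''(\ell)|\nabla\ell|^2.
\]
Where $\ell<1$, the subadditivity of $s\mapsto s^q$ gives $\Delta v\le\ell^mH\circ u+u^m|\nabla\ell|^q$. Moreover $u^{m-1}s^q-s^2\le u^{2/\beta}$ for all $s\ge0$. Therefore
\[
\Delta Y\ge\big(F(\ell)+J(\ell)\big)H\circ u-2u^{1+2/\beta},\qquad J(s):=2(1-s)_+(s-s^m).
\]
The function $F_0-F+J$ is bounded below on $[1/\lambda,\infty)$ by a constant $c_0\in(0,F_0]$. Since $F(\ell)\le F_0$ and $L_Wu\ge H\circ u$, we obtain
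\[
L_WY\le F_0\,L_Wu-c_0\,H\circ u+2u^{1+2/\beta}.
\]
Now $Y\le(u-v)_+\le u-u^*$, which is dominated by an $L_W$-potential by Lemma \ref{reg}. So (L4) and \eqref{err} yield
\begin{equation}\label{gain}
\big(F_0-F(\ell)\big)u\ge c_0\big(h_u+\GG_W[H\circ u]\big)-C(a^\vartheta+\kappa^{-\vartheta})\,u.
\end{equation}

Let $x\notin\CN(u)$, with $a(x)$ so small that $x\in\Om_\delta$. Take $y,R,x'$ from Lemma \ref{source} and put $B=\Om\cap B_{3R}(y)$. The function $\GG_W[{\bf 1}_{\Om\setminus B}L_Wu]\le u$ is an increasing limit of potentials of compactly supported densities. Estimate \eqref{half}, with $t=0$, applies to each of them. Since $u=h_u+\GG_W[L_Wu]$ and $L_Wu\le\kappa u^m\rho^{-q}$,
\[
\tfrac12u(x')\le h_u(x')+\kappa\int_B\gamma\,u^m\rho^{-q}\,dx.
\]
In $B\setminus T$ we have $\rho\ge r$, so this set contributes at most $Ca(x')u(x')$ to the integral. By Lemma \ref{hardy},
\[
\tfrac12u(x')\le h_u(x')+C\kappa\big(\GG_W[H\circ u](x')+a(x')u(x')\big).
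\]
Together with \eqref{gain}, this gives
\[
F_0-F(\ell(x'))\ge c\kappa^{-1}-C\kappa^{-\vartheta}-Ca(x').
\]
As $\vartheta>1$, we can fix $\kappa$ so that $c\kappa^{-1}-C\kappa^{-\vartheta}>0$. Since $a(x')\le Ca(x)$, it follows that $w(x')\ge c'u(x')$ when $a(x)$ is small. If $v(x)\le u(x)$, the claim now follows from \eqref{wharn}. Otherwise $w(x)\ge(\lambda-1)u(x)$.

\medskip
\noindent{\it Step 2: There are $\lambda'\in(1,\lambda)$ and $\eta>0$ such that $a\ge\eta$ in $E:=\{u>\lambda'v\}$.}

Let $\eta<\min(\eta_0,\lambda-1)$, and consider a point where $a\le\eta$ and $w\le\eta u$. By Step 1 it lies in $\CN(u)$, so \eqref{wharn} gives $|\lambda\nabla v-\nabla u|\le C\eta|\nabla u|$ there. Hence $H\circ v\le(1+C\eta)\lambda^{-m}H\circ u$. We fix $\eta$ so small that
\begin{equation}\label{Hv}
H\circ v\le\ell\,H\circ u\qquad\text{in }\{a\le\eta,\ w\le\eta u\}.
\end{equation}

Next, $w/u$ is bounded away from zero on $\{a=\eta\}$. Otherwise there are points $x_n\in\CN(u)$ with $a(x_n)=\eta$ and $w(x_n)/u(x_n)\to0$. Rescale $B_{\rho(x_n)}(x_n)$ to the unit ball and divide $u$ and $v$ by $u(x_n)$. In the limit we get two solutions $\tilde u\le\lambda\tilde v$ of $\Delta z=\eta H\circ z$, with $\tilde u(0)=\lambda\tilde v(0)=1$ and $\nabla\tilde u(0)\ne0$. At the origin,
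\[
0\le\Delta(\lambda\tilde v-\tilde u)=\eta(\lambda^{1-m}-1)H\circ\tilde u<0,
\]
which is absurd.

We may thus choose $\lambda'$ so close to $\lambda$ that $\overline E\cap\Om$ is contained in $\{w\le\eta u\}$ and does not meet $\{a=\eta\}$. Put $O=E\cap\{a<\eta\}$ and $z=u-\lambda'v$. Then $O\subset\CN(u)$ and $z=0$ on $\Om\cap\partial O$. By \eqref{Hv}, $\Delta z\ge Vz$ in $O$. Lemma \ref{Zlem} gives $O=\emptyset$.

\medskip
\noindent{\it Step 3: Conclusion.} By Step 2, $v\ge u/\lambda\ge c\rho^{-\beta}$ in $E$. For $0<\ve<1$ put
\[
f=\log u,\qquad g=(1+\ve)\log v.
\]
Then $f-g\to-\infty$ as $x\to\bd$ in $E$, and $f-g\le\log\lambda'+C\ve$ on $\Om\cap\partial E$. On the other hand $\liminf_{\ve\to0}\sup_E(f-g)\ge\log\lambda$. So for small $\ve$ the set $Z'$ of maximum points of $f-g$ in $E$ is nonempty and compact.

Let $x\in E$ and $\zeta=\nabla\log v(x)$, and suppose that $\nabla f(x')=\nabla g(x)$. Then
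\begin{align*}
\Delta f(x')-\Delta g(x)&=\big((1+\ve)^qu(x')^{m-1}-(1+\ve)v(x)^{m-1}\big)|\zeta|^q-\ve(1+\ve)|\zeta|^2\\
&\ge\big(u(x')^{m-1}-(1+C\ve)v(x)^{m-1}\big)|\zeta|^q,
\end{align*}
because $|\zeta|^{2-q}\le C\rho^{q-2}\le Cv^{m-1}$ in $E$. Choose $\ve$ so that also $1+C\ve<(\lambda')^{m-1}$. Then \eqref{strict} holds. By Lemma \ref{touch}, every point of $Z'$ is a local maximum of $u$, and therefore lies in a plateau of $u$.

Let $Q$ be a plateau that meets $Z'$. Plateaus are open and disjoint, so $Z=Z'\cap Q$ is compact. Since $u$ is constant in $Q$, $Z$ is the set of minimum points of $v$ in $E\cap Q$. Thus $Z$ is a well of $v$, and $u>v$ on $Z$. \qed

\section{Classification of positive solutions}

We first show that every admissible measure is a trace.

\begin{lemma}\label{small}
Let $0\le f\in L^{m'}(\Om;\rho^{1-q}dx)$, $\ve>0$ and $E=\{\psi_f\ge\ve\}$. For a fixed point $x_0\in D_{\delta_0}$ we have $U_E(x_0)\le C(\|f\|/\ve)^{m'}$.
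\end{lemma}

\begin{proof}
Let $\tau\in\CE$ be carried by $E$. Apply Proposition \ref{meas} to $u_\tau$ at $x_0$, with $A=A_0$. We obtain $\mu\le\tau$ whose total mass $|\mu|$ satisfies
\[
u_\tau(x_0)\le C|\mu|,\qquad\int_\Om\PP[\mu]^m\rho^{1-q}dx\le C|\mu|.
\]
Hence $\ve|\mu|\le\int\psi_f\,d\mu\le C\|f\|\,|\mu|^{1/m}$, and the estimate follows.
\end{proof}

\begin{proposition}\label{onto}
For every ideal $\CI$ we have $\CM(u_\CI)=\CI$.
\end{proposition}

\begin{proof}
Let $\nu=\sup\CI$ and $v=u_\CI=\lim v_j$, where $v_j=u_{\mu_j}$ and $\mu_j\in\CI$ is increasing. We may assume $v>0$. Suppose that $\mu\in\CM(v)\setminus\CI$, and put $\mu'=\lim_j(\mu-\mu_j)_+$.

\medskip
\noindent{\it Step 1: $k\mu'\in\CM(v)$ for every $k>0$.} Let $W=2K_0v^{m-1}\rho^{-q}$. The greatest $L_W$-harmonic minorant of $\PP[\tau]$ is
\[
S[\tau]=\PP[\tau]-\GG_W[W\PP[\tau]],
\]
which is linear in $\tau$. The subharmonic function $(S[\mu]-v)_+$ vanishes by (L1), so $S[\mu]\le h_v$. Also $h_{v_j}\le S[\mu_j]$. It follows that
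\[
S[(\mu-\mu_j)_+]-(h_v-h_{v_j})\le\min\big(\PP[(\mu-\mu_j)_+],\PP[(\mu_j-\mu)_+]\big).
\]
The positive part of the left side is subharmonic, so it vanishes by (L3) and (L1). Thus $S[\mu']\le h_v-h_{v_j}$, and $S[\mu']=0$ by Lemma \ref{reg}(i).

Consequently $z=(\PP[k\mu']-v)_+$ is dominated by an $L_W$-potential. By Kato's inequality, $L_Wz\le3K_0\PP[k\mu']^m\rho^{-q}$. By (L4), $z\le3K_0\JJ[k\mu']$, which proves the claim.

\medskip
\noindent{\it Step 2: Contradiction.} Take $f$ from Lemma \ref{HB}. Since $\mu\le\mu'+\nu$, \eqref{sep} shows that the restriction $\sigma$ of $\mu'$ to $\{\psi_f>3\ve\}$ is nonzero for some $\ve>0$. It also shows that the restriction $\nu_1$ of $\nu$ to $E_1=\{\psi_f>\ve\}$ is finite.

Write $f=f_0+f_1$ with $f_0\in C_c(\Om)$ and $\|f_1\|$ as small as we please. Put
\[
F=\{\psi_{f_0}\le2\ve\},\qquad E=\{\psi_{|f_1|}\ge\ve\}.
\]
Then $F$ is compact, $\bd=E_1\cup F\cup E$, and $\sigma$ is carried by $(\bd\setminus F)\cup E$. Apply Theorem \ref{dom} to each $v_j$, with $A=A_0$, and let $j\to\infty$. This gives
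\[
v\le C\big(\PP[\nu_1]+U_F+U_E\big).
\]

Let $\sigma'$ be the restriction of $\sigma$ to a compact subset of $\bd\setminus F$, and let $h=\PP[\sigma']$. By Step 1, $kh\le v+K_0\JJ[k\sigma']$. Hence, for $k\ge2C$,
\[
(h-U_E)_+\le\min(h,U_F)+\frac{C\,\PP[\nu_1]+K_0\JJ[k\sigma']}{k-C}.
\]
By \eqref{vanish}, $\min(h,U_F)\to0$ uniformly at $\bd$. Integrate over $\Sigma_t$, let $t\to0$ and then $k\to\infty$. We obtain $\sigma'\in\CM(U_E)$.

The restriction of $\sigma$ to $E$ also belongs to $\CM(U_E)$. As this set is an ideal, $\sigma\in\CM(U_E)$. By Lemma \ref{small},
\[
0<u_\sigma(x_0)\le U_E(x_0)\le C(\|f_1\|/\ve)^{m'}.
\]
This is impossible for small $\|f_1\|$.
\end{proof}

\noindent{\bf Proof of Theorem B.} (i) The trace of a positive solution is admissible by Lemmas \ref{Mlem} and \ref{HB}, and nonzero by \eqref{ustar}. Conversely, let $\nu\ne0$ be admissible. By Proposition \ref{onto}, $u_\nu:=u_{\CE_\nu}$ has trace $\nu$. It has no plateau, and $u_\nu=u^*\le u$ for every $u\in\CU_\nu$. If $u\in\CU_\nu$ has no plateau, Theorem A gives $u\le u_\nu$.

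(ii) The first assertion follows from Theorem A. Let $Z$ be a well of $v$. Choose a neighborhood $O\Subset\Om$ of $Z$ with $v>c_0$ in $\overline O\setminus Z$, and let $c_0<c<\min_{\partial O}v$. Then $\max(v,c{\bf 1}_O)$ is a subsolution, and it lies below the supersolution $v+c-c_0$. Both are equal to $c$ on $Z$.

For small $t$, let $u_t$ be a solution in $D_t$ between these two functions, with $u_t=v$ on $\Sigma_t$. A subsequence converges to a solution $u\ge v$ with $u=c$ on $Z$. It remains to identify its trace.

Let $\ve>0$. Where $u_t>(1+\ve)v$ we have $v\le c/\ve$, and so $\Delta v\le C_\ve\rho^{-q}$. By Kato's inequality and the maximum principle, $u_t\le(1+\ve)v+C_\ve\GG[\rho^{-q}]$. The same bound holds for $u$. If $\mu\in\CM(u)$, it follows that $\mu/(1+\ve)\in\CM(v)$ for all $\ve$, and hence $\mu\in\CM(v)$. Thus $u\in\CU_\nu$.

(iii) Let $u$ be a positive solution and $\mathcal F$ the set of moderate solutions below $u$. If $v_1,v_2\in\mathcal F$ are dominated by a harmonic function $h$, there is a solution between $\max(v_1,v_2)$ and $\min(u,h)$. So $\mathcal F$ is directed, and $v=\sup\mathcal F$ is the limit of an increasing sequence $v_j\in\mathcal F$. Since $u^*\le v\le u$, the solutions $u$ and $v$ have the same trace.

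Suppose $v\ne u$. By Theorem A, $v$ has a well $Z$ on which $v<u$. Choose a small neighborhood $O$ of $Z$ and a number $c>v|_Z$ such that $c<v$ on $\partial O$ and $c<u$ in $O$. For large $j$, $\max(v_j,c{\bf 1}_O)$ is a subsolution. It lies below $\min(u,h)$ for some harmonic function $h$. Hence some element of $\mathcal F$ is at least $c$ on $Z$, a contradiction. \qed
\medskip

\noindent{\bf Proof of Theorem C.} By the estimates of the Poisson kernel, $\mu\in\CE$ if and only if
\[
\int_{\bd}\int_0^1\big(s^{1-N}\mu(B_s(y))\big)^ms^{1-q}\,ds\,dS(y)<\infty.
\]
By \cite[Section 3.6]{AH}, this means that the Bessel potential of $\mu$ of order $(2-q)/m$ belongs to $L^m$ in local charts. We use two known consequences. A compact set has positive capacity $\mathrm{Cap}$ if and only if it carries a nonzero measure of $\CE$ \cite[Chapter 2]{AH}. A finite measure vanishes on sets of zero capacity if and only if it is an increasing limit of measures of $\CE$ \cite{FP,BP}.

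Convergence in $\CE$ implies weak convergence, so $\CE_\nu$ is closed whenever $\nu$ is finite. Thus a finite measure is admissible if and only if it vanishes on sets of zero capacity.

(i) If $\nu=\tr u$ is finite, then $u\le Cu^*\le C\PP[\nu]$, so $u$ is moderate. Conversely, let $u$ be moderate. By (L2), $u$ equals $\PP[\mu]$ minus a potential and solves \eqref{BVP}. Then $\CM(u)=\CE_\mu$, and so $\nu\le\mu$. From $u\le C\PP[\nu]$ we get $\mu\le C\nu$. Choose $\tau_j\in\CE_\mu$ with $\tau_j\uparrow\nu$. The measures $\mu\wedge C\tau_j$ belong to $\CE_\mu$ and increase to $\mu$. Hence $\nu=\mu$. Solutions of \eqref{BVP} with finite data are moderate by (L2), so the last assertion follows from Theorem B(i).

(ii) If $u$ vanishes on $\bd\setminus F$, every $\mu\in\CM(u)$ is carried by $F$. Conversely, if $\tr u$ is carried by $F$, then $u\le Cu^*\le CU_F$ and \eqref{vanish} applies. So such a solution exists if and only if $U_F\ne0$, that is, if and only if $\mathrm{Cap}(F)>0$.

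(iii) Condition \eqref{sub} says that $b:=2-q-(N-1)(m-1)>0$. For a finite measure $\mu$ we have $\PP[\mu]\le C|\mu|\rho^{1-N}$ and $\int_{\Sigma_t}\PP[\mu]\,dS\le C|\mu|$. Therefore
\[
\int_{\Om_t}\PP[\mu]^m\rho^{1-q}dx\le C|\mu|^mt^b.
\]
So $\CE$ contains every finite measure, and convergence in $\CE$ is weak convergence. The measures described in (iii) are then clearly admissible.

Conversely, let $\nu$ be admissible, and let $S$ be the closed set of points all of whose neighborhoods have infinite measure. Outside $S$, $\nu$ is a Radon measure. For $y\in S$ and $k>0$, the measure $k\delta_y$ is a weak limit of elements of $\CE_\nu$. Hence $\nu(\{y\})=\infty$. \qed

\section{Non-uniqueness}

We use the following approximation theorem of Dal Maso and Malusa \cite{DM}. Let $B$ be a ball and $0\le W\in C_c(B)$. There are sets $E_n$, each a finite union of disjoint closed balls lying within distance $o(1)$ of the support of $W$, with the following property. If $f_n\to f$ in $H^{-1}(B)$ and $z_n\in H^1_0(B\setminus E_n)$ solves $-\Delta z_n=f_n$ in $B\setminus E_n$, then $z_n$, extended by zero, converges weakly in $H^1_0(B)$ to the solution of $-\Delta z+Wz=f$.

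\medskip
\noindent{\bf Proof of Theorem D.} (i) For $c<\infty$ let $\nu=c\,dS$. Every $u\in\CU_\nu$ satisfies $c-Kc^m\GG[\rho^{-q}]\le u\le c$, so it tends to $c$ at $\bd$. The constant $c$ belongs to $\CU_\nu$ and has a plateau. Thus it differs from $u_\nu$, and Theorem B(ii) gives a continuum of solutions.

For $c=\infty$ let $\nu=\sup\CE$. By \eqref{low}, applied to all constant densities, every $u\in\CU_\nu$ tends to $\infty$ at $\bd$. The set of minimum points of $u_\nu$ is therefore a well, and Theorem B(ii) applies again.

\medskip
(ii) We shall construct a domain in which the least solution has a well. If $\Om'$ is obtained by removing finitely many disjoint closed balls from $\Om$, write $u[\Om']$ for the least solution in $\Om'$ with trace $k\delta_y$. It vanishes on the new spheres, and by \eqref{lin} it is $C^1$ up to them. Near $\bd$, the Poisson kernels of these domains with pole $y$ differ by $O(\rho)$. Hence, by Proposition \ref{least}, $u[\Om']$ increases with $\Om'$.

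\medskip
\noindent{\it Step 1: A model with a well.} We may assume that $\overline{B_{3R}}\subset\Om$, all balls being centered at the origin. Let $u_1=u[\Om\setminus\overline{B_R}]$. By \eqref{lin} and Hopf's lemma, there is $R_1\in(R,2R)$ such that the radial derivative $\partial_ru_1$ is positive in the closed annulus $Q=\{R\le|x|\le R_1\}$.

Let $\varphi$ be the solution without plateaus in $B_{3R}$ with a small constant boundary value $c>0$. It is unique, hence radial. The function $r^{N-1}\varphi'$ is nondecreasing and $\varphi$ has no plateau, so $\varphi'>0$ for $r>0$. For small $c$ we have $\partial_r(u_1-\varphi)>0$ in $Q$. Moreover $u_1-\varphi$ is negative on $\partial B_R$ and positive on $\partial B_{R_1}$.

Let $\Theta(s)=s_+$ for $|s|\ge\ve$, and $\Theta'(s)=\frac12(1+\sin\frac{\pi s}{2\ve})$ for $|s|\le\ve$. For small $\ve$ define $v\in C^2(\Om)$ by
\[
v=\varphi\ \text{ in }B_R,\qquad v=\varphi+\Theta(u_1-\varphi)\ \text{ in }Q,\qquad v=u_1\ \text{ in }\Om_1:=\Om\setminus\overline{B_{R_1}}.
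\]
Then $v>0$ in $\Om$ and $\partial_rv>0$ in $Q$. Put $\omega=\min(\Theta',1-\Theta')$, evaluated at $u_1-\varphi$, so that $\Theta''\ge\omega/\ve$. At each point of $Q$, the pair $(v,\nabla v)$ is within $C\omega$ of $(\varphi,\nabla\varphi)$ or of $(u_1,\nabla u_1)$. Where $\omega>0$, all these values and gradients are bounded away from zero, so the absorption is Lipschitz in the relevant range. Hence, for small $\ve$,
\[
\Delta v-H\circ v\ge\Theta''|\nabla(u_1-\varphi)|^2-C\omega\ge0\quad\text{in }Q.
\]
Thus $v$ solves
\begin{equation}\label{relax}
\Delta v=H\circ v+Wv\quad\text{in }\Om,
\end{equation}
with a H\"older continuous $W\ge0$ supported in the interior of $Q$.

\medskip
\noindent{\it Step 2: Perforation.} Let $E_n\subset Q$ be the sets associated with $W$ in $B=B_{3R}$. Let $u_n=u[\Om\setminus E_n]$, extended by zero to $E_n$. Then $u_n\le u[\Om]$, and $u_n\ge u[\Om_1]$ in $\Om_1$.

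The functions $u_n$ are subharmonic and locally uniformly bounded in $\Om$. So they are bounded in $H^1_{loc}$, and a subsequence converges in $W^{1,1}_{loc}$ to a function $U$. Hence $H\circ u_n\to H\circ U$ weakly in $L^2_{loc}$. Apply the approximation theorem to $\chi u_n$, where $\chi\in C_c^\infty(B_{3R})$ equals $1$ in $B_{2R}$. It follows that $U$ solves \eqref{relax}.

Thus $U$ is of class $C^2$, and it is positive by the strong maximum principle. Outside $Q$ the convergence is locally uniform, and $U$ has no plateau there. By the two bounds on $u_n$, the trace of $U|_{\Om_1}$ on $\bd$ is $k\delta_y$.

\medskip
\noindent{\it Step 3: $U=v$.} Let $\lambda=\max(1,\max_QU/v)$. Outside $Q$ the function $\lambda v$ is a supersolution of \eqref{E}. By Corollary \ref{comp}, $U\le\lambda v$ in $B_R$. In the domain $\Om_1$ we have $\CM(U)\subset\CM(\lambda v)$, and $U=U^*$ by Theorem B(i). So Proposition \ref{least} gives $U\le\lambda v$ in $\Om_1$, and hence in all of $\Om$.

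If $\lambda>1$, equality holds at a point of $Q$. There $\nabla U=\lambda\nabla v\ne0$, and \eqref{relax} gives
\[
0\ge\Delta(U-\lambda v)=(\lambda^m-\lambda)H\circ v>0.
\]
Hence $\lambda=1$ and $U\le v$. The same argument with $U$ and $v$ exchanged gives $v\le U$.

Consequently $u_n\to\varphi$ locally uniformly in $B_R$, and for large $n$
\[
u_n(0)<\min_{\partial B_{R/2}}u_n.
\]
The set of minimum points of $u_n$ in $B_{R/2}$ is then a well. By Theorem B(ii), the domain $\Om\setminus E_n$ carries a continuum of solutions with trace $k\delta_y$. \qed

\end{document}
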